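\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fr}{\mathfrak}
\newcommand{\C}{\mathfrak C}
\newcommand{\E}{\mathfrak E}
\newcommand{\W}{\mathfrak W}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Positive and bounded-positive profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C$ be a class of finite groups. A profinite group $G$ is $\C$-positive if each of its elements generates a pro-$\C$ subgroup with a positive proportion of the elements of $G$. Detomi, Lucchini, Morigi and Shumyatsky described these groups for the classes of soluble and of nilpotent groups. For a large family of classes we prove that $G$ is $\C$-positive if and only if it has an open normal subgroup $N$ such that $N\gen x$ is pro-$\C$ for every $x\in G$. The family contains all extension-closed classes, all subgroup-closed Fitting formations of soluble groups, and the class of supersoluble groups. We also show that the result does not extend to all classes: there is a saturated formation for which positivity does not even imply bounded positivity. Along the way we answer questions of Lucchini on recognizing a class of finite groups by random pairs of elements.
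\end{abstract}

\maketitle

\section{Introduction}

In this paper the word \emph{class} refers to a nonempty class of finite groups closed under taking subgroups, quotients and direct products. Fix a class $\C$ and a profinite group $G$ with normalized Haar measure $\mu$. Subgroups of $G$ are understood to be closed, and generation is topological. Following \cite{DLMS}, we put
\[
\Omega_\C(x,G)=\{y\in G\mid \gen{x,y}\text{ is pro-}\C\},\qquad
\Omega_\C(G)=\bigcap_{x\in G}\Omega_\C(x,G),
\]
and $P_\C(x,G)=\mu(\Omega_\C(x,G))$. We write $P_\C(G,G)$ for the measure of the set of pairs generating a pro-$\C$ subgroup. All these sets are closed. The group $G$ is \emph{$\C$-positive} if $P_\C(x,G)>0$ for every $x\in G$, and \emph{$\C$-bounded-positive} if $\inf_xP_\C(x,G)>0$. We will compare the following conditions:
\begin{enumerate}
\item $P_\C(x,G)>0$ for almost all $x\in G$;
\item $G$ is $\C$-positive;
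\item $G$ is $\C$-bounded-positive;
\item $\mu(\Omega_\C(G))>0$;
\item $G$ has an open normal subgroup $N$ such that $N\gen x$ is pro-$\C$ for every $x\in G$.
\end{enumerate}
Each of them implies the preceding one. (In (5) we have $N\subseteq\Omega_\C(G)$.)

Detomi, Lucchini, Morigi and Shumyatsky \cite{DLMS} observed that (2), (3) and (4) are equivalent for the class $\fr A$ of abelian groups. They proved the same for the classes $\fr S$ of soluble groups and $\fr N$ of nilpotent groups, using two theorems of Wilson \cite{Ws,Wn}, and they proposed comparing these conditions for other classes. In their three cases the conditions say that the centre, the prosoluble radical or the hypercentre of $G$ is open, which amounts to (5). A variant for $p$-groups was later obtained by Lucchini and Otmen \cite{LO}. The condition $P_\C(x,G)>0$ for a single element $x$ is studied in \cite{Lsol,FGG,GLO}, mostly for $\fr S$ and $\fr N$.

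Write $\fr X\fr Y$ for the class of groups having a normal $\fr X$-subgroup with quotient in $\fr Y$. We call a class \emph{layered} if it is the intersection of a family, possibly infinite, of classes of the form
\begin{equation}\label{product}
\E_1\E_2\cdots\E_n\fr B\qquad(n\ge1),
\end{equation}
where each $\E_i$ is closed under extensions and $\fr B$ consists of abelian groups. Any factor may be the class of trivial groups, and $n$ need not be bounded in the family. Our main result is the following.

\begin{thm}\label{main}
Let $\C$ be a layered class. For every profinite group $G$, conditions {\rm(1)--(5)} are equivalent.
\end{thm}

The classes $\fr A$, $\fr S$ and $\fr N$ are layered. So are all extension-closed classes, and the classes of supersoluble groups, of $p$-nilpotent groups, of $p$-soluble groups of $p$-length at most $k$, of soluble groups of Fitting length at most $k$, and of groups with nilpotent derived subgroup. A theorem of Bryce and Cossey \cite{BC} supplies many more examples. Recall that a class is \emph{closed under normal products} if it contains every group that is the product of two normal subgroups in the class.

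\begin{prop}\label{fitting}
A class of soluble groups which is closed under normal products is layered.
\end{prop}

For a specific class, (5) is usually easy to interpret. We record two cases, writing $F_j(G)$ for the $j$th term of the Fitting series.

\begin{cor}\label{explicit}
Let $G$ be a profinite group and $k\ge1$. Then $G$ is $\fr N^k$-positive if and only if $G/F_{k-1}(G)$ is finite-by-pronilpotent, and $G$ is $\fr N\fr A$-positive if and only if $G/F_1(G)$ has open centre.
\end{cor}

Wilson's theorems imply that, for $\C=\fr S$ and $\C=\fr N$, a group with $P_\C(G,G)>0$ is virtually pro-$\C$. This also extends to our setting.

\begin{thm}\label{virtual}
Let $\C$ be a layered class. A profinite group $G$ is virtually pro-$\C$ if and only if $P_\C(G,G)>0$.
\end{thm}

Both theorems come from a statement about finite groups, whose constant does not depend on the class. Its proof uses the classification of the finite simple groups.

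\begin{thm}\label{gap}
There is an absolute constant $\delta>0$ with the following property. Let $\C$ be a layered class, $N$ a normal subgroup of a finite group $K$, and $x,y\in K$ with $K=\gen{x,y}N$. If $K\notin\C$, then at least $\delta|N|^2$ pairs in $xN\times yN$ generate a subgroup not in $\C$.
\end{thm}

In the terminology of \cite{Lsup}, a class $\C$ is \emph{recognizable} if it contains every finite group whose $2$-generated subgroups all lie in $\C$. For $0<\eta<1$, it is \emph{$\eta$-recognizable} if it contains every finite group $K$ with $P_\C(K,K)>\eta$. Guralnick and Wilson \cite{GW} proved that $\fr N$ and all extension-closed classes are $\eta$-recognizable for suitable $\eta$. Lucchini \cite{Lsup} recently proved this for supersoluble groups, with the sharp value $\eta=16/25$, and left the classes $\fr N\fr A$ and $\fr N^k$ open. Taking $N=K$ in Theorem \ref{gap}, we see that every layered class, including these, is $(1-\delta)$-recognizable.

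One would naturally like Theorem \ref{main} to hold for every class. Our last result shows that it does not, even for saturated formations. It also gives a negative answer to the question in \cite{Lsup} of whether every recognizable class is $\eta$-recognizable for some $\eta$.

\begin{thm}\label{counter}
There is a recognizable class $\W$ of metanilpotent groups which is a saturated formation and has the following properties.
\begin{enumerate}
\item[(a)] For $\C=\W$, none of the implications $(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ can be reversed.
\item[(b)] For every $\epsilon>0$ there is a profinite group $G$ with $P_\W(x,G)>1-\epsilon$ for all $x\in G$, such that $\mu(\Omega_\W(G))=0$ and $G$ is not virtually pro-$\W$.
\item[(c)] The class $\W$ is not $\eta$-recognizable for any $\eta<1$.
\end{enumerate}
\end{thm}

We do not know whether Theorem \ref{main} holds for every class closed under normal products when insoluble groups are allowed. We have made no attempt to optimize $\delta$.

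\section{Layered classes}

A \emph{formation} is closed under quotients and subdirect products, but not necessarily under subgroups. If $\fr Y$ is a nonempty formation, $H^{\fr Y}$ denotes the smallest normal subgroup of the finite group $H$ with quotient in $\fr Y$. For classes $\fr X,\fr Y$ we have $H\in\fr X\fr Y$ if and only if $H^{\fr Y}\in\fr X$, and the product of classes is associative.

If $\fr F$ is closed under normal products, then every finite group has a largest normal $\fr F$-subgroup, its \emph{$\fr F$-radical}, and this contains all subnormal $\fr F$-subgroups. In this case $\fr F(\bigcap_i\fr Y_i)=\bigcap_i\fr F\fr Y_i$. A product $\E_1\cdots\E_n$ of extension-closed classes is closed under normal products. We refer to \cite{DH} for these standard facts.

Let $\fr G_p$ and $\fr G_{p'}$ be the classes of $p$-groups and of $p'$-groups. For every class $\C$ we have $\fr N\C=\bigcap_p\fr G_{p'}\fr G_p\C$. Hence $\fr N\C$ is layered whenever $\C$ is, which accounts for $\fr N^k$ and $\fr N\fr A$. The class of supersoluble groups is $\bigcap_p\fr G_{p'}\fr G_p\fr A_{p-1}$, where $\fr A_{p-1}$ consists of the abelian groups of exponent dividing $p-1$.

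\begin{proof}[Proof of Proposition \ref{fitting}]
Let $\fr F$ be a class of soluble groups closed under normal products. By \cite{BC} (see also \cite[IV.3 and XI.1]{DH}), there are $f(p)$, one for each prime $p$, with the following properties. Each $f(p)$ is empty or is again a class of soluble groups closed under normal products. A soluble group $H$ lies in $\fr F$ if and only if $H/C_H(W)\in f(p)$ for every $p$ and every $p$-chief factor $W$ of $H$.

It suffices to show that if $K\notin\fr F$, then some product of extension-closed classes contains $\fr F$ and not $K$. We use induction on $|K|$, for all $\fr F$ at once. If $K$ is insoluble, take $\fr S$. Otherwise $K/C_K(W)\notin f(p)$ for some $p$-chief factor $W$. If $f(p)$ is empty, take $\fr G_{p'}$. If not, by induction there is a product $\fr P$ containing $f(p)$ and not $K/C_K(W)$. In any soluble group $H$, the subgroup $O_{p',p}(H)$ is the intersection of the centralizers of the $p$-chief factors. Therefore $\fr G_{p'}\fr G_p\fr P$ contains $\fr F$ and not $K$.
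\end{proof}

The next lemma will allow us to pass from a dense set of elements to all elements.

\begin{lemma}\label{sylow}
Let $\fr F$ be a class closed under normal products, and let $A\le R$ be normal subgroups of a finite group $G$ with $R\in\fr F$. If $A\gen a\in\fr F$, then $A\gen b\in\fr F$ for every $b\in aR$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and let $P$ be a Sylow $p$-subgroup of $R\gen a$ containing the $p$-part $a_p$ of $a$. Then $P=(P\cap R)\gen{a_p}$. The subgroups $A(P\cap R)$ and $A\gen{a_p}$ lie in $\fr F$ and generate $AP$. They are subnormal in $AP$, because $AP/A$ is a $p$-group. Thus $AP\in\fr F$. Since $b_p$ has a conjugate in $P$, we get $A\gen{b_p}\in\fr F$. Finally, $A\gen b$ is the product of its normal subgroups $A\gen{b_p}$.
\end{proof}

\section{Proof of Theorem \ref{gap}}

All groups in this section are finite. We will follow a sequence of chief factors, each taken from the group of outer automorphisms induced on the previous one. Each step loses some probability, and the point is that the losses are summable. Summation along a series of chief factors is familiar from work on random generation, see in particular Harper and Quick \cite{HQ}. Our setting differs in that a random pair usually generates a small subgroup, so the relevant chief factors must be chosen as the pair is revealed.

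We use the following consequences of the classification, where $S$ is any nonabelian simple group.
\begin{enumerate}
\item[(F1)] If $W$ is a faithful irreducible $\mathbb F_pX$-module, then $|H^1(X,W)|\le|W|^{1/2}$ \cite[Theorem 1]{GH}.
\item[(F2)] If two elements are chosen uniformly and independently from two given cosets of $\Inn S$ in $\Aut S$, then they generate a group containing $\Inn S$ with probability at least $53/90$ \cite[Theorem 1.1]{MQR}.
\item[(F3)] The group $\Out S$ is soluble of derived length at most $3$, and $|\Out S|\le|S|/10$ (see the tables in \cite{Atlas}).
\end{enumerate}

For a chief factor $W$ of $X$, let $I_X(W)$ be the subgroup of the elements inducing inner automorphisms on $W$. Thus $I_X(W)=C_X(W)$ if $W$ is abelian. The generalized Fitting subgroup $F^*(X)$ is contained in every $I_X(W)$ \cite[X.13]{HB}. We denote the generalized Fitting height of $X$ by $h^*(X)$. Note that $|X|\ge2^{h^*(X)}$.

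The first lemma is a count of complements in the style of Gasch\"utz; compare \cite{Lsup}.

\begin{lemma}\label{abelian}
Let $V$ be an abelian normal subgroup of $L=\gen{x,y}V$, and let $W$ be a chief factor of $L$ below $V$. Choose $u,v\in V$ at random and put $H=\gen{xu,yv}$. With probability at least $1-|W|^{-1/2}$, the group $H$ has a chief factor which is $H$-isomorphic to $W$.
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that $W$ is a minimal normal subgroup of $L$. Condition on the cosets $uW$ and $vW$. This fixes $J=HW$, which acts irreducibly on $W$ because $JV=L$. If $J/W$ has a chief factor isomorphic to $W$, then so does $H$.

Suppose it has none, and put $C=C_J(W)$. Then $\Hom_J(C/W,W)=0$, so the inflation-restriction sequence and (F1) give
\[
|H^1(J/W,W)|=|H^1(J/C,W)|\le|W|^{1/2}.
\]
Hence $W$ has at most $|W|^{3/2}$ complements in $J$. Either $H$ contains $W$ or it is one of these complements, and each complement arises from exactly one of the $|W|^2$ possible pairs $(u,v)$.
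\end{proof}

For nonabelian factors one could use the stronger estimates of \cite{HQ}. The following weaker statement suffices and has a short proof.

\begin{lemma}\label{nonabelian}
Suppose that $L=\gen{x,y}W$ has a unique minimal normal subgroup $W=S_1\times\dots\times S_k$, where $S_i\cong S$ is nonabelian simple. Choose $u,v\in W$ at random and put $H=\gen{xu,yv}$.
\begin{enumerate}
\item[(i)] With probability at least $53/90$, the group $H$ has a section isomorphic to $S$.
\item[(ii)] Let $R>W$ be a normal subgroup of $L$ such that $R/W$ has no section isomorphic to $S$. With probability at least $1-(3/4)^k$, the subgroup $U=H\cap W$ is a direct power of $S$, is minimal normal in $H$, and satisfies $H\cap R\not\le I_H(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Schreier graph of $x,y$ acting on $\{S_1,\dots,S_k\}$. It is connected and has $2k$ edges. Conjugation by $xu$ or $yv$ labels each edge with an isomorphism between its endpoints. These labels are independent, and each is uniformly distributed in a fixed coset of the inner automorphisms. Fix a spanning tree and condition on its labels. Each of the other $k+1$ edges determines a closed path at $S_1$, and hence an element of $N_H(S_1)$. The automorphisms of $S_1$ induced by these elements are independent and uniform in cosets of $\Inn S_1$. Grouping them in pairs and using (F2), we see that the event
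\begin{center}
$\mathcal A$: \ $N_H(S_1)$ induces all inner automorphisms on $S_1$
\end{center}
fails with probability at most $(37/90)^{\lfloor(k+1)/2\rfloor}$. This proves (i).

For (ii), let $l$ be the number of $R$-orbits on $\{S_1,\dots,S_k\}$. These orbits have equal length. Let $\mathcal B$ be the event that $l<k$ and $H$ normalizes a subgroup $D$ of $W$ which is a product of full diagonal subgroups, one for each $R$-orbit. There are $|\Aut S|^{k-l}$ subgroups $D$ of this form. Each is self-normalizing of index $|S|^{k-l}$ in $W$, so $H$ normalizes it with probability at most $|S|^{-2(k-l)}$. If $l<k$ then $k-l\ge k/2$, and by (F3) the probability of $\mathcal B$ is at most $10^{-k/2}$. For $k=1$ the event $\mathcal B$ is empty, while for $k\ge2$
\[
(37/90)^{k/2}+10^{-k/2}\le(46/90)^{k/2}<(3/4)^k.
\]
So with probability at least $1-(3/4)^k$ the event $\mathcal A$ holds and $\mathcal B$ does not. Assume this from now on. Since $H$ is transitive on the $S_i$, the event $\mathcal A$ has the following consequence: if $X\trianglelefteq H$, then either $N_X(S_i)$ centralizes $S_i$ for all $i$, or it induces all inner automorphisms on $S_i$ for all $i$.

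We claim that no normal subgroup $X$ of $H$ is a complement to $W$ in $R$. Such an $X$ has no section isomorphic to $S$, so $N_X(S_i)$ centralizes $S_i$ for all $i$. If $l=k$, then $X\le C_L(W)=1$, contrary to $R>W$. If $l<k$, then $C_W(X)$ is a product of full diagonal subgroups over the $R$-orbits and is normalized by $H$, so $\mathcal B$ holds. The claim follows.

As $(H\cap R)W=R$, the claim shows that $U\ne1$. Hence $U$ projects onto every $S_i$, and so it is a direct product of full diagonal subgroups on disjoint sets of factors. These are permuted transitively by $H$, so $U$ is minimal normal in $H$. Finally, if $H\cap R\le I_H(U)=U\times C_H(U)$, then $X=C_{H\cap R}(U)$ contradicts the claim.
\end{proof}

We will apply Lemma \ref{nonabelian} when $L=\gen{x,y}V$, where $V\trianglelefteq L$ is a direct power of $S$, and $u,v$ are random in $V$. If $W\le V$ is minimal normal in $L$, then $V=W\times C_V(W)$. Therefore the lemma applies to $L/C_L(W)$ and the image of $\gen{xu,yv}$.

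For $h\ge0$ define
\[
\epsilon_h=(3/4)^{\sqrt{\max\{1,h-3\}}},\qquad \delta_0=1/5,\qquad\delta_{h+1}=(1-\epsilon_h)\delta_h.
\]
Since $\sum_h\epsilon_h$ converges, $\delta=\inf_h\delta_h$ is positive. A group outside a layered class lies outside one of the products \eqref{product} containing that class. So Theorem \ref{gap} follows from the next proposition.

\begin{prop}\label{key}
Let $\C=\E_1\cdots\E_n\fr B$ be as in \eqref{product}, let $N\trianglelefteq K$, and suppose that $K=\gen{x,y}N\notin\C$. Choose $a,b\in N$ at random and put $H=\gen{xa,yb}$. Then there are a formation $\fr X\supseteq\C$ and an integer $h\ge0$ such that:
\begin{enumerate}
\item[(a)] $\E_1\fr X=\fr X$;
\item[(b)] $h^*(X)\ge h$ for every group $X\notin\fr X$;
\item[(c)] $H\notin\fr X$ with probability at least $\delta_h$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|K|$ and then on $n$, for all such classes at once. The choice $(\fr X,h)=(\C,0)$ always satisfies (a) and (b), and it satisfies (c) if $N=1$. If a proper quotient of $K$ lies outside $\C$, then the pair $(\fr X,h)$ obtained for that quotient also works for $K$. So we may assume that $K$ has a unique minimal normal subgroup $V$, that $K/V\in\C$ and that $V\le N$.

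Let $V$ be a direct power of the simple group $S$. Then $S\notin\E_1$, since $K\notin\C=\E_1\C$. If $S$ has prime order $p$, this means that $\E_1$ consists of $p'$-groups. Put $\fr D=\E_2\cdots\E_n\fr B$ and $R=K^{\fr D}$. Then $V\le R$ and $R/V\in\E_1$.

\smallskip
\noindent\emph{Case 1: $R=V$ and $n\ge2$.}
Here $S\notin\E_2$, as otherwise $K\in\E_2\fr D=\fr D$. Let $\E$ be the class of groups with no section isomorphic to $S$. It is extension-closed and contains $\E_1$ and $\E_2$, so $\C'=\E\E_3\cdots\E_n\fr B$ contains $\C$. Since $K$ has no nontrivial normal $\E$-subgroup and $K\notin\E_3\cdots\E_n\fr B$, we have $K\notin\C'$. The pair obtained for $\C'$ by induction on $n$ also works for $\C$.

\smallskip
\noindent\emph{Case 2: $R=V$ and $n=1$.}
Now $K/V$ is abelian. We take $(\fr X,h)=(\C,0)$ and show that $H\notin\C$ with probability at least $1/5$. Observe that $H$ lies in a given proper subgroup $Y$ of $K$ with probability at most $1/2$. Indeed, this is impossible if $N\le Y$, and otherwise $xa\in Y$ for at most half of the elements $a$.

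Suppose that $V$ is nonabelian. Condition on $a,b$ modulo $V$ and apply Lemma \ref{nonabelian}(i). With probability at least $53/90$ the group $H$ has a section isomorphic to $S$, and then $H\notin\E_1\fr B$.

Suppose that $V$ is a noncentral $p$-group. Then $K/C_K(V)$ is a nontrivial abelian $p'$-group. With probability at least $1/2$ we have $H\not\le C_K(V)$, and this event depends only on $a,b$ modulo $V$. When it occurs, $HV$ has a noncentral chief factor $W$ below $V$, and $|W|\ge3$. By Lemma \ref{abelian}, with conditional probability at least $1-3^{-1/2}>2/5$ the group $H$ has a noncentral $p$-chief factor. Then $H'$ is not a $p'$-group, so $H\notin\C$.

Suppose finally that $V$ is central. Then $K$ is a $p$-group, so a subgroup of $K$ lies in $\C$ only if it lies in $\fr B$. If $K$ is abelian, it is cyclic, and $H=K$ with probability at least $1/2$. If not, $K$ has class two and
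\[
[xa,yb]=[x,y][x,b][a,y][a,b]
\]
is not identically trivial on $N\times N$. In each variable this function is a constant times a homomorphism. So in each variable it is either identically trivial or nontrivial on at least half of $N$. Thus $H$ is nonabelian with probability at least $1/4$.

\smallskip
\noindent\emph{Case 3: $R>V$.}
Let $I=I_K(V)$. We have $R\not\le I$. This is clear if $V$ is nonabelian, since then $I=V$. If $V$ is a $p$-group central in $R$, then $R=V\times O_{p'}(R)$ by the Schur--Zassenhaus theorem, contradicting the uniqueness of $V$. Hence $K/I\notin\fr D$.

Put $\E_0=\fr G_p$ if $V$ is a $p$-group, and let $\E_0$ be the class of trivial groups otherwise. In the first case $O_p(K/I)=1$, so in both cases $K/I\notin\E_0\fr D$. Induction on $|K|$ gives a formation $\fr Y\supseteq\E_0\fr D$ and an integer $h$ such that $\E_0\fr Y=\fr Y$, every group outside $\fr Y$ has generalized Fitting height at least $h$, and $HI/I\notin\fr Y$ with probability at least $\delta_h$.

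Let $\fr X$ consist of the groups $X$ such that $X/I_X(W)\in\fr Y$ for every chief factor $W$ of $X$ which is a direct power of $S$. By the Jordan--H\"older theorem, $\fr X$ is a formation and, as $S\notin\E_1$, it satisfies $\E_1\fr X=\fr X$. Also $\fr D\subseteq\fr Y\subseteq\fr X$, whence $\C\subseteq\fr X$. If $X\notin\fr X$, then a quotient of $X/F^*(X)$ lies outside $\fr Y$, so $h^*(X)\ge h+1$.

It remains to prove (c) for $(\fr X,h+1)$. Condition on $a,b$ modulo $V$, which fixes $L=HV$, and assume that $LI/I\notin\fr Y$. We must show that $H\notin\fr X$ with conditional probability at least $1-\epsilon_h$.

First let $V$ be a $p$-group. The elements of $L/C_L(V)$ which act trivially on all factors of an $L$-composition series of $V$ form a normal $p$-subgroup. Since $\fr Y$ is a formation and $\fr G_p\fr Y=\fr Y$, one of these factors $W$ satisfies $L/C_L(W)\notin\fr Y$. Writing $|W|=2^s$, we have $s\ge1$ and $2^{s^2}\ge|\GL(W)|\ge2^h$. By Lemma \ref{abelian}, with probability at least $1-2^{-s/2}\ge1-\epsilon_h$ the group $H$ has a chief factor isomorphic to $W$. Since $H/C_H(W)\cong L/C_L(W)$, this gives $H\notin\fr X$.

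Now let $V$ be nonabelian, so that $L/V\notin\fr Y$. Write $V$ as a direct product of minimal normal subgroups $W_i$ of $L$. Since $\bigcap_iI_L(W_i)=V$, one of them, say $W\cong S^k$, satisfies $L/I_L(W)\notin\fr Y$. Use bars for images in $L/C_L(W)$, and identify $W$ with its image. The group $\bar L/W\cong L/I_L(W)$ lies outside $\fr Y$ and embeds in $\Out S\wr\Sym(k)$. By (F3), its intersection with the base group lies in the third term of its generalized Fitting series. Hence $2^{k^2}\ge k!\ge2^{h-3}$, and so $(3/4)^k\le\epsilon_h$.

Let $Q/W=(\bar L/W)^{\fr Y}$, a nontrivial group. As $\bar L/W$ is a section of $K/V\in\E_1\fr D$ and $\fr D\subseteq\fr Y$, we have $Q/W\in\E_1$. Thus $Q/W$ has no section isomorphic to $S$. By Lemma \ref{nonabelian}(ii), with probability at least $1-\epsilon_h$ the subgroup $U=\bar H\cap W$ is minimal normal in $\bar H$, is a direct power of $S$, and satisfies $\bar H\cap Q\not\le I_{\bar H}(U)$. But $\bar H/U\cong\bar L/W$, so $(\bar H\cap Q)/U=(\bar H/U)^{\fr Y}$. Therefore $\bar H/I_{\bar H}(U)\notin\fr Y$, and $H\notin\fr X$.
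\end{proof}

\section{Proof of Theorems \ref{main} and \ref{virtual}}

In this section $\C$ is a layered class and $G$ is a profinite group. Let $\Theta$ be the closed set of pairs $(x,y)\in G\times G$ generating a pro-$\C$ subgroup. Let $\Theta_0\subseteq\Theta$ be the open set of pairs such that $\gen{x,y}N$ is pro-$\C$ for some open normal subgroup $N$. The density argument below is a standard way to obtain a whole coset from a gap in finite groups; see for instance \cite{AS}.

\begin{prop}\label{null}
The set $\Theta\setminus\Theta_0$ has measure zero.
\end{prop}

\begin{proof}
The set $Z=\Theta\setminus\Theta_0$ is closed, so $\mu(Z)=\inf_N\mu(Z(N\times N))$, where $N$ runs over the open normal subgroups of $G$. If $\mu(Z)>0$, choose $N$ with $\mu(Z)>(1-\delta)\mu(Z(N\times N))$. Then some $(x,y)\in Z$ satisfies
\[
\mu(Z\cap(xN\times yN))>(1-\delta)\mu(N)^2.
\]
For each open normal subgroup $M$ of $G$ contained in $N$, Theorem \ref{gap} now gives $\gen{x,y}N/M\in\C$. Hence $(x,y)\in\Theta_0$, a contradiction.
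\end{proof}

\begin{proof}[Proof of Theorem \ref{virtual}]
If $P_\C(G,G)>0$, then $\Theta_0$ is nonempty by Proposition \ref{null}, so $G$ has an open pro-$\C$ subgroup. Conversely, if $N$ is such a subgroup, then $N\times N\subseteq\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We only need to prove that (1) implies (5). Let $U$ be the set of $x\in G$ such that $N\gen x$ is pro-$\C$ for some open normal subgroup $N$. For any coset $X$ of an open subgroup, (1) and Fubini's theorem give
\[
\mu(\Theta\cap(X\times G))=\int_XP_\C(x,G)\,d\mu(x)>0.
\]
By Proposition \ref{null}, $X\times G$ meets $\Theta_0$, so $X$ meets $U$. Thus $U$ is dense.

Choose an open normal pro-$\C$ subgroup $N_0$. Taking coset representatives in $U$, we find an open normal subgroup $N\le N_0$ such that every coset of $N_0$ contains an element $t$ with $N\gen t$ pro-$\C$. In the same way we find an open normal subgroup $M\le N$ such that every coset of $N$ contains an element $s$ with $M\gen s$ pro-$\C$.

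We claim that $M\gen x$ is pro-$\C$ for every $x\in G$. This can be checked in each finite quotient of $G$, and for each of the products \eqref{product} defining $\C$. So we may assume that $G$ is finite and $\C=\fr F\fr B$, where $\fr F$ is closed under normal products and $\fr B$ consists of abelian groups. Let $e$ be the largest divisor of $|G|$ such that $\fr B$ contains a cyclic group of order $e$. Then $X^{\fr B}=X'X^e$ for every $X\le G$.

Let $R$ be the $\fr F$-radical of $N$, which is normal in $G$. If $N\le X\le G$ and $X\in\C$, then $[N,X]N^e\le N\cap X^{\fr B}\le R$. Applying this to $N_0$ and to the subgroups $N\gen t$, which together generate $G$, we get
\begin{equation}\label{central}
[N,G]N^e\le R.
\end{equation}
Put $A=M\cap R$, so that $[M,G]M^e\le A$. Given $x\in G$, choose $s\in xN$ with $M\gen s\in\C$. Both $A$ and $(M\gen s)^{\fr B}$ are normal $\fr F$-subgroups of $M\gen s$, so $A\gen{s^e}\in\fr F$. By \eqref{central} we have $x^e\in s^eR$, and Lemma \ref{sylow} yields $A\gen{x^e}\in\fr F$. Finally, $M\gen x/A$ is abelian and $M^e\le A$, so $(M\gen x)^{\fr B}\le A\gen{x^e}$. Hence $M\gen x\in\C$.
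\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Let $\C=\fr N^j\fr Y$, where $\fr Y$ is $\fr N$ or $\fr A$. If $N$ is open and normal and $N\gen x$ is pro-$\C$, then the pro-$\fr Y$ residual of $N\gen x$ is a normal pro-$\fr N^j$ subgroup of $N$. Hence it lies in $F_j(G)$. It follows that $G$ satisfies (5) for $\C$ if and only if $G/F_j(G)$ satisfies (5) for $\fr Y$. For $\fr Y=\fr A$ this says that $G/F_j(G)$ has open centre. For $\fr Y=\fr N$ it says that $G/F_j(G)$ is $\fr N$-positive, which by \cite{DLMS} means finite-by-pronilpotent.
\end{proof}

\section{A saturated formation for which the conditions differ}

This section contains the proof of Theorem \ref{counter}. As in examples from \cite{LO,GLO}, we combine infinitely many finite groups in which a property fails only rarely. Here the failures can be prescribed at will in an elementary abelian quotient.

Let $q_1<q_2<\cdots$ be the odd primes and put $w_k(x,y)=[x^{2^k},y^{2^k}]$. Define $\W$ to consist of the finite groups $H$ such that $O^2(H)$ is nilpotent of odd order and, for every $k$, the values of $w_k$ on a Sylow $2$-subgroup centralize $O_{q_k}(H)$. This is a class of metanilpotent groups. By coprime action, a soluble group $H$ lies in $\W$ if and only if its $2$-chief factors are central and, for every $q_k$-chief factor $W$, the group $H/C_H(W)$ is a $2$-group satisfying the law $w_k$. So $\W$ is locally defined, and hence saturated \cite[IV.3]{DH}.

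\begin{lemma}\label{recog}
The class $\W$ is recognizable.
\end{lemma}

\begin{proof}
Suppose that all $2$-generated subgroups of $K$ lie in $\W$. Any two elements of odd order generate a nilpotent group of odd order. Hence these elements form a nilpotent normal subgroup, which is $O^2(K)$.

Let $Q=O_{q_k}(K)$, and suppose that $w_k(a,b)$ does not centralize $Q$ for some $a,b$ in a Sylow $2$-subgroup. Then it acts nontrivially on an $\gen{a,b}$-composition factor $W$ of $Q/\Phi(Q)$. By Lemma \ref{abelian}, some $2$-generated subgroup of $\gen{a,b}Q/\Phi(Q)$ has a chief factor isomorphic to $W$, on which it induces the same group as $\gen{a,b}$. This subgroup is not in $\W$, a contradiction.
\end{proof}

Let $E=\prod_{i\ge1}\mathbb F_4$, viewed as an additive profinite group, and let $E_k$ be the subgroup of sequences whose first $k$ terms vanish. A \emph{plane of level $k$}, for $k\ge1$, is a subgroup $\Pi$ of order $4$ in $E/E_k$. We say that $a,b\in E$ \emph{span} $\Pi$ if their images generate it. Given a set $\mathcal P$ of planes, put
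\[
B(a)=\{b\in E\mid a,b\text{ span a member of }\mathcal P\}.
\]
This is an open subset of $E$.

\begin{prop}\label{realize}
For every set $\mathcal P$ of planes there are a profinite group $G$ and an epimorphism $\pi\colon G\to E$ such that, for each $x\in G$, the set $\Omega_\W(x,G)$ is the union of $\{y\in G\mid\pi(y)\notin B(\pi(x))\}$ and a set of measure zero. In particular,
\[
P_\W(x,G)=1-\mu(B(\pi(x))),
\]
and $x\in\Omega_\W(G)$ if and only if $B(\pi(x))=\emptyset$.
\end{prop}

\begin{proof}
Let $\Pi=\gen{c,d}\in\mathcal P$ have level $k$ and put $m=2^k$. Let $T_\Pi$ be the group of upper unitriangular matrices of size $2m+1$ over $\mathbb F_2$. Its centre is generated by the involution $z$ whose only nonzero off-diagonal entry is in position $(1,2m+1)$. For $g\in T_\Pi$, write $g_1,\dots,g_{2m}$ for its superdiagonal entries and set
\[
\alpha(g)=g_1\cdots g_m,\qquad\beta(g)=g_{m+1}\cdots g_{2m}.
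\]
We have $g^m=1+(g-1)^m$. The matrix $(g-1)^m$ vanishes below the $m$th superdiagonal, and its $(i,i+m)$ entry is $g_i\cdots g_{i+m-1}$. Consequently
\begin{equation}\label{word}
w_k(g,h)=z^{\alpha(g)\beta(h)+\beta(g)\alpha(h)}.
\end{equation}

The $\mathbb F_2$-space $E/E_k$ has dimension $2k\le m$. So we can choose linear forms $\lambda_1,\dots,\lambda_m$ on it which span the dual space and all take the value $1$ at $c$. Their product is the indicator function of $c$. Choose $\lambda_{m+1},\dots,\lambda_{2m}$ in the same way for $d$.

Having done this for every $\Pi$, let $P$ be the closed subgroup of $E\times\prod_{\Pi\in\mathcal P}T_\Pi$ consisting of the elements $(a,(g_\Pi))$ in which each $g_\Pi$ has superdiagonal $(\lambda_1(a),\dots,\lambda_{2m}(a))$, for the forms attached to $\Pi$. It maps onto $E$. Take two elements of $P$ with images $a,b\in E$, and let $Y$ be the subgroup of $T_\Pi$ generated by their $\Pi$-components. By \eqref{word}:
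\begin{itemize}
\item if $a,b$ do not span $\Pi$, then $Y$ satisfies the law $w_k$;
\item if $a,b$ span $\Pi$, then $z$ is a value of $w_k$ on $Y$.
\end{itemize}

Let $M_\Pi=(1-z)\mathbb F_{q_k}T_\Pi$. The element $z$ acts on this module as $-1$, so the module is faithful for $T_\Pi$. Define
\[
M=\prod_{\Pi\in\mathcal P}M_\Pi^{\mathbb N},\qquad G=M\rtimes P,
\]
where $P$ acts on each copy of $M_\Pi$ through $T_\Pi$, and let $\pi\colon G\to E$ be the natural map. Let $x,y\in G$ have images $a,b$. If $b\notin B(a)$, then for each $k$ the values of $w_k$ on $\gen{x,y}$ centralize the Sylow $q_k$-subgroup of the abelian group $M$. Hence $\gen{x,y}$ is pro-$\W$.

Since $\mathcal P$ is countable, it remains to prove the following for fixed $x$ and $\Pi$: the elements $y\in\Omega_\W(x,G)$ such that $a,b$ span $\Pi$ form a null set. Fix $r\ge1$, and use bars for images in $M_\Pi^r\rtimes T_\Pi$ under the projection onto the first $r$ copies of $M_\Pi$. For such a $y$, put $H=\gen{\bar x,\bar y}\in\W$. Some value of $w_k$ on a Sylow $2$-subgroup of $H$ maps to $z$. This element both inverts and centralizes $H\cap M_\Pi^r$, so that intersection is trivial. Thus $H$ lies in a conjugate of the Sylow $2$-subgroup $T_\Pi$.

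The image $g$ of $x$ in $T_\Pi$ is nontrivial, because $a\notin E_k$. At most $|C_{M_\Pi}(g)|^r$ conjugates of $T_\Pi$ contain $\bar x$, and each contains exactly one element of any given coset of $M_\Pi^r$. Therefore, in each coset of $M$, the elements $y$ in question have proportion at most $|M_\Pi:C_{M_\Pi}(g)|^{-r}\le3^{-r}$. Letting $r$ tend to infinity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Recognizability is Lemma \ref{recog}. For the rest we apply Proposition \ref{realize} to four sets of planes. Let $e_k\in E$ have $k$th term $1$ and all other terms $0$, and fix $\omega\in\mathbb F_4\setminus\mathbb F_2$.

We will use the following remark twice. If $E_{k-1}/E_k\in\mathcal P$ for all large $k$, then $G$ is not virtually pro-$\W$. Indeed, for large $k$ a given open subgroup $N$ contains an element $x$ with $\pi(x)=e_k$ and an element mapping to $\omega e_k$. So the elements $y\in N$ with $\pi(y)\in B(e_k)$ form a nonempty open set, and almost none of them lies in $\Omega_\W(x,G)$.

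\smallskip
\noindent\emph{Condition {\rm(1)} does not imply {\rm(2)}.}
Let $\mathcal P$ consist, for every $k$, of the planes of level $k$ containing $e_1+E_k$. Then $B(e_1)=E\setminus\{0,e_1\}$, so $G$ is not $\W$-positive. If $a\ne e_1$, choose $j\ge1$ with $a\notin e_1+E_j$ and let $b\in E_j$. Then $a,b$ span no plane of level at most $j$, and none of $a,b,a+b$ lies in $e_1+E_j$. Thus $B(a)\cap E_j=\emptyset$. It follows that $P_\W(x,G)>0$ for all $x$ outside the null set $\pi^{-1}(e_1)$.

\smallskip
\noindent\emph{Condition {\rm(2)} does not imply {\rm(3)}.}
Let $\mathcal P$ consist, for every $k$, of the planes of level $k$ containing $e_k+E_k$. The complement of $B(e_k)$ lies in $\gen{e_k}+E_k$, which has measure $2\cdot4^{-k}$. So (3) fails. On the other hand $B(0)=\emptyset$. Let $a\ne0$ have its first nonzero term in position $j$, and let $b\in\omega e_{j+1}+E_{j+1}$. Then $a,b$ span no plane of level at most $j$, and none of $a,b,a+b$ lies in $e_k+E_k$ for any $k>j$. So $B(a)$ misses a nonempty open set, and (2) holds.

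\smallskip
\noindent\emph{Condition {\rm(3)} does not imply {\rm(4)}.}
Fix $j\ge1$ and let $\mathcal P$ consist of the one-dimensional $\mathbb F_4$-subspaces of $E/E_k$, for all $k\ge j$. If $a,b$ span a member of level $k$, then $b$ is congruent to $\omega a$ or $\omega^2a$ modulo $E_k$. Hence
\[
P_\W(x,G)\ge1-\sum_{k\ge j}2\cdot4^{-k}=1-\tfrac83\cdot4^{-j}>0\qquad\text{for all }x\in G.
\]
Since $\omega a\in B(a)$ whenever $a\ne0$, the set $\Omega_\W(G)=\ker\pi$ is null. By the remark, $G$ is not virtually pro-$\W$. Taking $j$ large, we obtain (b). Moreover, $G$ has a finite quotient $K\notin\W$, and $P_\W(K,K)\ge1-\frac83\cdot4^{-j}$. This proves (c).

\smallskip
\noindent\emph{Condition {\rm(4)} does not imply {\rm(5)}.}
Let $\mathcal P=\{E_{k-1}/E_k\mid k\ge2\}$. Then $B(a)=\emptyset$ for $a\notin E_1$, so $\mu(\Omega_\W(G))\ge3/4$. By the remark, $G$ is not virtually pro-$\W$, so (5) fails. This completes the proof of (a).
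\end{proof}

\end{document}
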